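\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Div}{\mathrm{Div}^1}
\newcommand{\Hck}{\mathrm{Hck}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
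\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\g}{\widehat{\mathfrak g}}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\Gh}{\widehat G}
\newcommand{\LG}{{}^LG}

\title{On Hecke eigensheaves with monodromy on the Fargues--Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a quasi-split group over a non-archimedean local field and let $\phi$ be a Frobenius semi-simple $L$-parameter with arbitrary monodromy. Its semi-simplification comes from a supercuspidal parameter of a Levi subgroup. We prove that if the latter is a Fargues--Scholze parameter, then $\phi$ is the eigenvalue of a non-zero Hecke eigensheaf on $\Bun_G$. This gives, unconditionally, eigensheaves for all such $\phi$ when $G=\GL_n$ or $\SL_n$, and for those with toral semi-simplification when $G$ is arbitrary. The main tool is a commutation relation between Hecke operators and a class of degree two on the Hecke stack. It also shows, for every reductive group and also modulo $\ell$, that the Galois cohomology of $\mathrm{ad}\,\phi$ embeds into the self-extension algebra of any eigensheaf with eigenvalue $\phi$.
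\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a non-archimedean local field with Weil group $W$, let $\ell$ be a prime different from its residue characteristic, and let $G$ be a reductive group over $E$. The program of Fargues \cite{Fa} asks that an $L$-parameter $\phi$ be the eigenvalue of a Hecke eigensheaf on the stack $\Bun_G$ of $G$-bundles on the Fargues--Fontaine curve. The spectral action $\star$ of Fargues and Scholze \cite{FS} supplies candidates. If $k_\phi$ is the skyscraper sheaf at $\phi$ on the stack $\Par_G$ of $L$-parameters, then $k_\phi\star A$ is an eigensheaf for every sheaf $A$. The difficulty is to show that it is non-zero for some $A$.

This has been done for irreducible parameters of $\GL_n$ \cite{AL}, for sums of inertially inequivalent irreducible parameters \cite{Ngu}, for parameters of $\GL_n$ of Langlands--Shahidi type \cite{Zou}, and for sufficiently generic toral parameters \cite{Ham}. In these cases $\phi$ is the only parameter with its semi-simplification. The monodromy operator is invisible to excursion operators, and it is responsible for the singularities of $\Par_G$. The purpose of this paper is to treat parameters with arbitrary monodromy.

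\subsection{Existence of Hecke eigensheaves}

Suppose that $G$ is quasi-split. Let $\phi$ be a Frobenius semi-simple $L$-parameter over $\Ql$, with semi-simplification $\phi_0$. Choose a Levi subgroup $M$, minimal such that $\phi_0$ factors through a parameter $\phi_M$ of $M$. Thus $\phi_M$ is supercuspidal. We consider the following condition.
\begin{enumerate}
\item[(R)] For some basic $b\in B(M)$, there is an irreducible smooth representation of $M_b(E)$ whose Fargues--Scholze parameter is $\phi_M$.
\end{enumerate}
Our main result is Theorem \ref{thm:main}.

\begin{theorem}\label{intro:main}
Assume (R). There is a sheaf $A$, given by one irreducible representation on one Harder--Narasimhan stratum, such that $k_{\phi'}\star A\neq0$ for every Frobenius semi-simple $\phi'$ with semi-simplification $\phi_0$. In particular $\phi$ is the eigenvalue of a non-zero Hecke eigensheaf.
\end{theorem}

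The existence of eigensheaves is thereby reduced to a classical question on supercuspidal parameters. We make no assumption on $E$, on its residue characteristic, on the centralizer of $\phi$, or on the singularity of $\Par_G$ at $\phi$.

\begin{corollary}\label{intro:cor}
A Frobenius semi-simple $L$-parameter over $\Ql$ is the eigenvalue of a non-zero Hecke eigensheaf in each of the following cases:
\begin{enumerate}
\item $G=\GL_n$ or $\SL_n$;
\item $G$ is an unramified unitary group over $\Q_p$ in an odd number of variables;
\item $G$ is any quasi-split group and the semi-simplification of the parameter factors through the maximal torus of a Borel subgroup.
\end{enumerate}
\end{corollary}

Case (3) includes all parameters with unramified semi-simplification of the split exceptional groups.

\begin{remark}
\begin{enumerate}
\item Hansen and Mann \cite{HM} prove the categorical conjecture of \cite{FS} for $\GL_n$ and many classical groups, subject to a compatibility with Eisenstein series which is the object of work in progress. For these groups their equivalence would give eigensheaves for all parameters. Under this compatibility and further hypotheses, Castro \cite{Cas} constructs eigensheaves when $\phi_0$ admits no non-zero monodromy. We use neither this compatibility nor the Whittaker sheaf.
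\item We do not prove the categorical conjecture. Nor do we show that our eigensheaves are perverse or have admissible stalks, which is part of Fargues' conjecture for discrete parameters.
\end{enumerate}
\end{remark}

\subsection{Galois cohomology and self-extensions}

The categorical conjecture suggests that an eigensheaf deforms whenever its eigenvalue does. We prove a form of this for every reductive group. Here the coefficients are $\Ql$, or $\Fl$ under the mild assumption (H) below. The following is Theorem \ref{thm:ext}.

\begin{theorem}\label{intro:ext}
Let $\F$ be a non-zero Hecke eigensheaf with arbitrary eigenvalue $\phi$. There is a natural graded map $\kappa:H^*(W,\g_\phi)\to\Hom^*(\F,\F)$ such that, for every representation $V$ of $\LG$,
\[
\T_V(\kappa(c))=\kappa(c)\boxtimes1+1\boxtimes c_V ,
\]
where $c_V$ is the image of $c$ in $H^*(W,\End V_\phi)$. Let $(c_j)$ be a homogeneous basis of $H^*(W,\g_\phi)$. Then the ordered monomials $\prod_j\kappa(c_j)^{n_j}$ are linearly independent, where $n_j\le1$ if $c_j$ is odd, and $n_j<\ell$ if the coefficients are $\Fl$.
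\end{theorem}

Here is an outline of the proofs. From the smallest Schubert variety in the neutral component of the affine Grassmannian we build a morphism $\eta:\T_{\g}\to\mathrm{id}(1)[2]$. It commutes with a Hecke operator at a second leg as long as the two legs are distinct. We show that the commutator is the class of the diagonal of $(\Div)^2$ multiplied by the action of $\g$ (Proposition \ref{prop:eta}). Pairing $\eta$ with a class in $H^*(W,\g)$ and integrating over $\Div$ gives $\kappa$, and the commutator gives the term $c_V$.

For Theorem \ref{intro:main} we apply this to a family. The possible monodromy operators for $\phi_0$ form a vector space $\V$, and the Hecke translates of $A$ define a graded module $\mathbf H$ over the ring of functions on $\V$. The commutation relation puts a connection on $\mathbf H$, provided that certain obstruction classes vanish. These classes have negative weight for a central cocharacter of the centralizer of $\phi_0$. We choose $A$ so unstable that Hecke operators of negative weight make it still more unstable, and then the obstructions vanish for reasons of support. A graded module with a connection, bounded below, is free. So it only remains to see that $\mathbf H\neq0$, which we read off from one extremal stalk.

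\begin{remark}
Several of these ideas come from the geometric Langlands program on an algebraic curve. The class $\eta$ is the degree two generator of the derived Satake category \cite{BF}; see \cite{Ban} for mixed characteristic. Commutators supported on the diagonal, and the Clifford algebras they generate, appear in \cite{BZSV,LW,Liu}. That derived Hecke operators behave like differential operators on the stack of local systems is an idea of Beraldo \cite{Ber}. That Eisenstein series carry families of eigensheaves for non-split local systems goes back to Braverman and Gaitsgory \cite{BG2}, who use Drinfeld's compactification. Playing the order on $B(G)$ against the spectral action is one of the methods of \cite{Ngu}.
\end{remark}

\subsubsection*{Organization of the paper}
Sections \ref{sec:bun} and \ref{sec:par} collect what we need about $\Bun_G$ and $\Par_G$. The commutation relation is proved in section \ref{sec:comm}, and Theorem \ref{intro:ext} in section \ref{sec:ext}. Section \ref{sec:main} contains the proof of Theorem \ref{intro:main}. In section \ref{sec:app} we deduce Corollary \ref{intro:cor} and comment on what is left open.

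\section*{Notation}
\begin{itemize}
\item The residue field of $E$ has $q$ elements. The cyclotomic character of $W$ is $w\mapsto|w|=q^{\deg w}$, and $\mathrm{Fr}\in W$ is an element of degree $1$.
\item The coefficient field $k$ is $\Ql$ or $\Fl$, with a fixed $\sqrt q$. In sections \ref{sec:par}, \ref{sec:main} and \ref{sec:app}, and in \S\ref{ss:eis}, we take $k=\Ql$ and $G$ quasi-split.
\item $G$ is connected reductive over $E$. We put $\LG=\Gh\rtimes\Gamma$, where $\Gamma$ is the finite quotient through which $W$ acts on $\Gh$, and $\g=\mathrm{Lie}\,\Gh$. If $k=\Fl$ we assume:
\begin{enumerate}
\item[(H)] $\ell$ is larger than the Coxeter numbers of the simple factors of $\Gh$, and $\ell\nmid|\Gamma|$.
\end{enumerate}
\item For a parameter $\phi$ and $V\in\Rep(\LG^I)$, we write $V_\phi$ for the resulting representation of $W^I$ and for the corresponding local system on $(\Div)^I$.
\item $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$.
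\end{itemize}

\section{Generalities on $\Bun_G$}\label{sec:bun}

\subsection{Hecke operators}
We use the sheaf theory of \cite{HHS}. This is the \'etale theory for $k=\Fl$, and the $\ell$-adic realization of the formalism of \cite{Sch} for $k=\Ql$. It has the six operations and excision, and on $\Bun_G$ it gives the category $\D(\Bun_G)$ of \cite{FS}.

For a finite set $I$, let $\Hck^I\to(\Div)^I$ be the local Hecke stack. A complex on $\Hck^I$ with bounded support defines a functor $\D(\Bun_G)\to\D(\Bun_G\times(\Div)^I)$, and convolution corresponds to composition. The Satake sheaf $\Sc_V$ of $V\in\Rep(\LG^I)$ is universally locally acyclic (ULA) over $(\Div)^I$ and defines the Hecke operator $\T_V$. This operator takes values in the full subcategory of $W^I$-equivariant objects of $\D(\Bun_G)$. The functor $V\mapsto\Sc_V$ is fully faithful. See \cite[Chapters VI and IX]{FS}.

\begin{definition}
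A Hecke eigensheaf with eigenvalue $\phi$ is an object $\F\in\D(\Bun_G)$ with isomorphisms $\T_V\F\simeq\F\boxtimes V_\phi$ for all $I$ and all $V\in\Rep(\LG^I)$. They are required to be functorial in $V$, compatible with maps of finite sets, and compatible with $\T_{V\boxtimes V'}=\T_V\T_{V'}$.
\end{definition}

\subsection{The diagonal of $\Div$}
The map $\Div\to *$ is proper and cohomologically smooth of dimension one, and the cohomology of a local system on $\Div$ is the continuous cohomology of $W$. Let $k(1)$ be the Tate twist formed with the roots of unity of the universal untilt. It is the local system of $|\cdot|$. A line bundle on the untilt has a first Chern class with values in $k(1)$.

Write $x,y$ for the two coordinates on $(\Div)^2$ and $\Delta$ for the diagonal. Twists are always pulled back from the factor $x$. The restriction of $\OO(y)$ to the divisor $x$ has a section which vanishes exactly on the diagonal. Its localized Chern class is a map $[\Delta]:k\to\Delta^!k(1)[2]$.

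\begin{lemma}\label{lem:diag}
The map $[\Delta]$ is an isomorphism.
\end{lemma}
\begin{proof}
Since $\Delta$ is a section of a smooth map of dimension one, the target is a local system of rank one, compatible with base change in $x$. So we fix a geometric point $x$ and check that the class is non-zero. On the pro-\'etale cover $\mathcal{BC}(\OO(1))\smallsetminus\{0\}\to\Div$, our section is the evaluation map $\mathcal{BC}(\OO(1))\to(\mathbb A^1)^\diamond$ at $x$. This map is an $\underline E$-torsor \cite[\S II.2]{FS}, and our class is the pull-back of the class of the origin of $\mathbb A^1$. Hence it is non-zero.
\end{proof}

As $\Delta^!k$ is inverse to the dualizing complex of $\Div$, the lemma identifies the latter with $k(1)[2]$. Let $\mathcal Z$ be a stack and $X,Y\in\D(\mathcal Z)$. Using the trace, a morphism $f:X\boxtimes k\to Y\boxtimes k(1)[2]$ on $\mathcal Z\times\Div$ has an integral $\int_xf:X\to Y$.

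For sheaves $\mathcal X,\mathcal Y$ on a stack over $(\Div)^2$ and a morphism $g:\Delta^*\mathcal X\to\Delta^*\mathcal Y$, let
\[
g[\Delta]:\mathcal X\to\Delta_*\Delta^*\mathcal X\xrightarrow{\ g\ }\mathcal Y\otimes\Delta_*k\xrightarrow{[\Delta]}\mathcal Y(1)[2].
\]
If $\mathcal X$ and $\mathcal Y$ are pulled back along the projection which forgets $x$, then by our normalization of the trace
\begin{equation}\label{eq:int}
\int_xg[\Delta]=g .
\end{equation}

\subsection{Eisenstein series}\label{ss:eis}
Let $Q$ be a parabolic subgroup with Levi factor $M$, and put $Z=(Z(\widehat M)^\Gamma)^\circ$. Cocharacters of $Z$ are the rational characters of $M$, so an $M$-bundle has a degree in $X^*(Z)$. For $V\in\Rep(\LG^I)$ and $\mu\in X^*(Z)$, let $V(\mu)$ be the weight space for the diagonal action of $Z$. The Hecke operator $\T_{V(\mu)}$ on $\Bun_M$ changes degrees by $\epsilon\mu$, where the sign $\epsilon=\pm1$ depends only on conventions.

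Let $\Eis=\Eis_{Q!}$ be the normalized Eisenstein functor of \cite{HHS}, defined by $\Bun_M\leftarrow\Bun_Q\to\Bun_G$. The next lemma is standard; compare \cite{BG1}, the proof of \cite[Theorem IX.7.2]{FS}, and \cite[Theorem 6.1]{Ham} for a Borel subgroup.

\begin{lemma}\label{lem:filt}
For $B\in\D(\Bun_M)$, the sheaf $\T_V\Eis(B)$ has a finite $W^I$-equivariant filtration with graded pieces $\Eis(\T_{V(\mu)}B)$. It is functorial in $V$ and compatible with maps of finite sets.
\end{lemma}
\begin{proof}
This sheaf is a $!$-push-forward from the stack classifying a $Q$-bundle and a modification of the induced $G$-bundle. At each geometric point the reduction to $Q$ extends to the modified bundle. The loci where the degree of the reduction changes by a fixed amount are locally closed, and their disjoint union is the Hecke stack of $Q$ \cite[\S VI.3]{FS}. Excision gives the filtration.

On one of these loci, push forward first to $\Bun_Q$ by the modified $Q$-bundle. By base change we obtain the pull-back from $\Bun_M$ of the Hecke transform of $B$ by the corresponding part of the constant term of $\Sc_V$. This part is $\Sc_{V(\mu)}$ up to a shift and a cyclotomic twist \cite[\S VI.7, \S IX.7]{FS}, and these are absorbed by the normalization of $\Eis$.
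\end{proof}

Suppose that $\nu$ is strictly $Q$-dominant. On semi-stable $M$-bundles of degree $\nu$, the reduction to $Q$ is the Harder--Narasimhan reduction. So on sheaves supported there, $\Eis$ is, up to a shift and a twist, extension by zero from strata with slope vector $\nu$; see \cite[\S III.5]{FS} and \cite[\S2.2]{HHS}.

\begin{lemma}\label{lem:supp}
Let $B$ be supported on semi-stable $M$-bundles of strictly $Q$-dominant degree $\nu$, and let $B'$ be supported in degree $\nu'$. If $\langle\nu',\chi\rangle>\langle\nu,\chi\rangle$ for some $Q$-dominant $\chi\in X_*(Z)_\Q$, then $\Hom^*(\Eis B,\Eis B')=0$.
\end{lemma}
\begin{proof}
The bundles whose slope vector $\nu_{\mathcal E}$ satisfies $\langle\nu_{\mathcal E},\chi\rangle\le\langle\nu,\chi\rangle$ form an open substack, and $\Eis B$ is extended by zero from it. A bundle with a reduction to $Q$ of degree $\nu'$ satisfies $\langle\nu_{\mathcal E},\chi\rangle\ge\langle\nu',\chi\rangle$. Hence $\Eis B'$ vanishes on this open substack.
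\end{proof}

\section{The stack of $L$-parameters}\label{sec:par}

\subsection{The neighbourhood of a semi-simple parameter}
Quasi-coherent complexes on $\Par_G$ act on $\D(\Bun_G)$. The vector bundle attached to $V$, with its tautological Weil action, acts as $\T_V$ \cite[\S X.1]{FS}. For a point $\phi:\mathrm{Spec}\,k\to\Par_G$ put $k_\phi=\phi_*k$. By the projection formula, $k_\phi\star A$ is a Hecke eigensheaf with eigenvalue $\phi$ for every $A$.

Fix a semi-simple parameter $\phi_0$. Let $S\subset\Gh$ be its centralizer, which is reductive, and put
\[
\s=\mathrm{Lie}\,S,\qquad\V=\{N\in\g\mid\mathrm{Ad}\,\phi_0(w)N=|w|N\text{ for all }w\in W\}.
\]
Choose a continuous cocycle $t:W\to\Q_\ell(1)$ which is non-zero on inertia and has $t(\mathrm{Fr})=0$. The Frobenius semi-simple parameters with semi-simplification $\phi_0$ are, up to conjugacy, the
\[
\phi_N(w)=\exp(t(w)N)\,\phi_0(w),\qquad N\in\V .
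\]

Let $\m$ be the maximal ideal of $\OO(\Par_G)$ defined by $\phi_0$. Let $Y$ be the base change of $\Par_G$ to the $\m$-adic completion of this ring. We use the following description of $Y$; see \cite{BCHN} and \cite{BK}.

\begin{proposition}\label{prop:local}
The stack $Y$ is the base change of
\[
\big[\{(X,N)\in\s\times\V\mid[X,N]=0\}/S\big]
\]
to the completion of $\s/\!/S$ at the origin. The equations $[X,N]=0$ form a regular sequence, and the universal parameter is
\begin{equation}\label{eq:univ}
\Phi(w)=\exp(t(w)N)\,\phi_0(w)\exp(\deg(w)X).
\end{equation}
\end{proposition}

Complexes on $Y$ act on the sheaves killed by a power of $\m$. In particular $\rho\star A$ is defined for such a sheaf $A$ and $\rho\in\Rep(S)$, and $\T_VA=(V|_S)\star A$ with $W$ acting by \eqref{eq:univ}.

\begin{lemma}\label{lem:poly}
Let $V\in\Rep(\LG)$. Modulo $\m$, the endomorphisms $N$, $X$ and $\phi_0(w)$ of $V\otimes\OO_Y$ lie in the image of $k[W]$.
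\end{lemma}
\begin{proof}
For $w$ in inertia with $\phi_0(w)=1$ and $t(w)\ne0$, we have $t(w)N=\log\Phi(w)$, a finite sum. So the image contains $N$ and all $\phi_0(w)\exp(\deg(w)X)$. Modulo $\m$ the operator $X$ is nilpotent, by Cayley--Hamilton, and it commutes with the semi-simple operator $\phi_0(\mathrm{Fr})$. We conclude by the Jordan decomposition of $\Phi(\mathrm{Fr})$.
\end{proof}

\subsection{Weights}
Choose a homomorphism $v:k^\times\to\Q$ with $v(q)=1$. For $V\in\Rep(\LG)$, let $V_n$ be the sum of the eigenspaces of $\phi_0(\mathrm{Fr})$ for the eigenvalues $a$ with $v(a)=n$. This tensor grading is given by a rational cocharacter $h$ of $\Gh$. Some power of $\phi_0(\mathrm{Fr})$ is central in $\phi_0(W)$, so $h$ is a central rational cocharacter of $S$.

Every irreducible representation of $S$ therefore has a \emph{weight} in $\Q$. If this weight is $n$, the representation is a summand of $V_n$ for some $V$. The representation $\s$ has weight $0$ and $\V$ has weight $1$.

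Let $M$ and $\phi_M$ be as in the introduction, and let $S_M$ be the centralizer of $\phi_M$ in $\widehat M$. Then $S_M^\circ=Z$ is a maximal torus of $S$, so $h\in X_*(Z)_\Q$. Put $\mathfrak t=\mathrm{Lie}\,Z$, a trivial representation of $S_M$. The analogue of $Y$ for $(M,\phi_M)$ is the completion of $[\mathfrak t/S_M]$, and it maps to $Y$ by $X\mapsto(X,0)$.

\subsection{A Koszul complex}\label{ss:koszul}
Let $K=(\Lambda^\bullet\s^*\otimes\OO_Y,\iota_X)$ be the Koszul complex of $X$. It is a commutative algebra in perfect complexes on $Y$, and all its terms have weight $0$. By Proposition \ref{prop:local} it is the structure sheaf of the derived stack $[(\V\times\V[-1])/S]$. In particular $H^0(K)=k[\V]$.

Translations along $\V$ are vector fields on $\V\times\V[-1]$, and the tangent complex of $\Par_G$ is $R\Gamma(W,\g)[1]$ by \cite[\S VIII.2]{FS}. This gives a $W$-equivariant morphism
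\begin{equation}\label{eq:c}
\gamma:\V\otimes\OO_Y\longrightarrow\g\otimes K[1],
\end{equation}
where $W$ acts trivially on the source.

For $V\in\Rep(\LG)$, the class $\gamma$ induces a $W$-equivariant extension of $\V\otimes V\otimes K$ by $V\otimes K$. The extension splits if we forget $W$. The off-diagonal entry of the action of $w$ is then the derivative $\partial\Phi(w)$ of $N\mapsto\phi_N(w)$.

\section{A commutation relation for Hecke operators}\label{sec:comm}

In this section $G$ is any reductive group.

\subsection{Commutators}
Let $U,U',V\in\Rep(\LG)$ and let $e:\Sc_U\to\Sc_{U'}(1)[2]$ be a morphism on $\Hck^{\{x\}}$. A complex $\Sc$ at the leg $x$ and a complex $\Sc'$ at the leg $y$ have two convolutions $\Sc'\circ\Sc$ and $\Sc\circ\Sc'$ on $\Hck^{\{x,y\}}$, written in the order in which the Hecke operators are composed.

Away from the diagonal the two convolution diagrams coincide. This gives an isomorphism there, which is functorial on the derived categories and compatible with convolution in each variable. For Satake sheaves it extends uniquely over the diagonal \cite[\S VI.9]{FS}. Consequently the morphism
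\[
1\circ e-e\circ1:\Sc_{U\boxtimes V}\longrightarrow\Sc_{U'\boxtimes V}(1)[2]
\]
comes with a null-homotopy away from the diagonal, and so with a lift to $\Delta_*\Delta^!\Sc_{U'\boxtimes V}(1)[2]$. As $\Sc_{U'\boxtimes V}$ is ULA, Lemma \ref{lem:diag} identifies this complex with $\Delta_*\Sc_{U'\otimes V}$. The lift is thus a morphism of representations $\Omega_V(e):U\otimes V\to U'\otimes V$, and
\begin{equation}\label{eq:omega}
1\circ e-e\circ1=\Omega_V(e)[\Delta].
\end{equation}

The construction is \'etale local on $(\Div)^2$. It commutes with composing $e$ with morphisms of representations, and with tensoring $e$ by a representation at the leg $x$.

\begin{lemma}\label{lem:der}
There is a unique invariant element $\Omega(e)\in\Hom(U,U')\otimes\g$ which induces $\Omega_V(e)$ for all $V$.
\end{lemma}
\begin{proof}
The morphism $\Omega_V(e)$ is functorial in $V$. To move $e$ across $\Sc_{V\otimes V'}=\Sc_V\circ\Sc_{V'}$, we may move it across the two factors in turn, and the null-homotopies add. Hence $\Omega_{V\otimes V'}(e)=\Omega_V(e)\otimes1+1\otimes\Omega_{V'}(e)$. So each matrix coefficient in $U,U'$ is a derivation of the fibre functor of $\Rep(\LG)$, that is, an element of $\g$. Invariance follows from the equivariance of the $\Omega_V(e)$.
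\end{proof}

\subsection{A class of degree two}

\begin{proposition}\label{prop:eta}
There is a morphism $\eta:\Sc_{\g}\to\Sc_1(1)[2]$ such that $\Omega_V(\eta)$ is the action map $\act:\g\otimes V\to V$ for every $V$.
\end{proposition}
\begin{proof}
It suffices to find $\eta_0$ such that the equivariant endomorphism $\Omega(\eta_0)$ of $\g$ is invertible, since we can then take $\eta=\eta_0\circ\Omega(\eta_0)^{-1}$. In particular signs play no role. Under (H), or in characteristic zero, we have $\g=\mathfrak z\oplus\bigoplus_i\g_i$, where $\mathfrak z=X^*(G_{\overline E})\otimes k$ and the $\g_i$ are simple.

\textbf{Step 1. Construction.} Let $\theta_i$ be the highest root of the $i$-th simple factor of $G_{\overline E}$. Then $\theta_i^\vee$ is the dominant short root of $\g_i$. Let $U_i$ be the Weyl module of highest weight $\theta_i^\vee$, which is irreducible under (H). Its trace form on $\g_i$ is non-degenerate. Indeed, its value on the coroot $\theta_i$ is four times the Coxeter number of a component of the system of short roots. The sum $U=\bigoplus U_i$ is a representation of $\LG$.

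The support of $\Sc_U$ is the union of the unit section and the Schubert cells of the $\theta_i^\vee$. The only root $\alpha$ with $\langle\alpha,\theta_i^\vee\rangle>1$ is $\theta_i$, where the value is $2$. So each of these cells is a fibration in affine lines over a flag variety \cite[\S VI.2]{FS}. Its compactly supported cohomology, relative to the classifying stack of $L^+G$, therefore starts in degree $2$, with $k(-1)$.

The sum of the canonical generators is a compactly supported class of degree $2$ with values in $k(1)$ on the union of the cells. Extend it by zero to the support of $\Sc_U$. Multiplication by it is a morphism $e:\Sc_U\to\Sc_U(1)[2]$. On $\bigoplus\g_i$ we define $\eta_0$ as the composite
\[
\Sc_{\oplus\g_i}\longrightarrow\Sc_{U\otimes U^*}\xrightarrow{\ e\otimes1\ }\Sc_{U\otimes U^*}(1)[2]\xrightarrow{\ \mathrm{tr}\ }\Sc_1(1)[2].
\]
The sheaf $\Sc_{\mathfrak z}$ lives on the unit section, which classifies a $G$-bundle $\mathcal E$ near $x$. We define $\eta_0$ on $\mathfrak z$ by $\chi\mapsto c_1(\chi(\mathcal E)|_x)$.

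\textbf{Step 2. One matrix coefficient.} The invertibility of $\Omega(\eta_0)$ can be checked \'etale locally, so we suppose $G$ split with maximal torus $T$. Fix $i$ and drop it from $\theta_i$. Contraction with $\Omega(e)$ gives an equivariant map $\omega:\End(U_i)\to\g$. Let $\pi\in\End(U_i)$ be the projector onto the highest weight line. It is fixed by $\widehat T$, so $\omega(\pi)$ lies in $\mathrm{Lie}\,\widehat T=X^*(T)\otimes k$. We claim that $\omega(\pi)=\pm\theta$.

Let $\lambda$ be a dominant cocharacter and let $V$ be its Weyl module. Consider the section $\sigma$ of $\Hck^{\{x,y\}}$ which modifies the trivial $T$-bundle by $\theta^\vee$ at $x$ and by $\lambda$ at $y$. Both cocharacters are dominant, so on the supports of our sheaves both convolution maps are isomorphisms over $\sigma$. The pull-backs by $\sigma$ of $1\circ e$ and $e\circ1$ are therefore multiplications by two classes. They are the pull-backs of the class of Step 1 to the modifications by $\theta^\vee$ at $x$ of two $T$-bundles, which differ by a modification of type $\lambda$ at $y$.

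Now the class of Step 1 restricts to the Thom class of the affine line through the $T$-fixed point $\theta^\vee$, and $T$ acts on this line by $\pm\theta$. Its pull-back to the modification of a $T$-bundle $\mathcal E$ is the Euler class of this line. It equals $\pm c_1(\theta(\mathcal E)|_x)$ plus a class independent of $\mathcal E$. The difference of our two classes, with its trivialization away from the diagonal, is thus $\pm\langle\theta,\lambda\rangle[\Delta]$.

On the other hand, $\Omega_V(e)$ acts on the stalk at $\theta^\vee+\lambda$ as it does on the highest weight line of $U_i\otimes V$, that is, by $\langle\omega(\pi),\lambda\rangle$. This proves the claim. The same computation, with no modification at $x$, shows that $\Omega(\eta_0)$ is $\pm1$ on $\mathfrak z$.

\textbf{Step 3. Conclusion.} Let $r:\End(U_i)\to\g_i$ be the orthogonal projection for the trace form. Then $r(\pi)$ is dual to the root $\theta^\vee$, so it is a non-zero multiple of $\theta$. The element $\pi$ is the tensor product of a highest weight vector of $U_i$ and a lowest weight vector of $U_i^*$, so it generates $\End(U_i)$ as a representation of $\Gh$. Hence $\omega$ is a non-zero multiple of $r$. The restriction of $\Omega(\eta_0)$ to $\g_i$ is the restriction of $\omega$, so it is a non-zero scalar.
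\end{proof}

\subsection{Integration over $\Div$}
For $B\in\D(\Bun_G)$, the class $\eta$ gives a natural morphism $\eta_B:\T_{\g}B\to B\boxtimes k(1)[2]$. To a morphism $c:B'\boxtimes k\to\T_{\g}B[i]$ on $\Bun_G\times\Div$ we attach
\[
o(c)=\int_x\eta_B\circ c\ :\ B'\longrightarrow B[i].
\]
This makes sense over any base, in particular over a second copy of $\Div$. Applying $\T_V$ at the leg $y$, we get a morphism $\T_V(c)$ from $\T_VB'$ to $\T_V\T_{\g}B[i]=\T_{\g}\T_VB[i]$.

\begin{corollary}\label{cor:leibniz}
As $W$-equivariant morphisms $\T_VB'\to\T_VB[i]$, we have
\[
\T_V(o(c))=o(\T_V(c))+\act\circ\Delta^*\T_V(c).
\]
\end{corollary}
\begin{proof}
By \eqref{eq:omega} and Proposition \ref{prop:eta}, $\T_V(\eta_B)=\eta_{\T_VB}+\act[\Delta]$. Compose with $\T_V(c)$ and integrate over $x$, an operation which commutes with $\T_V$. Then apply \eqref{eq:int}.
\end{proof}

\section{Self-extensions of Hecke eigensheaves}\label{sec:ext}

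Let $\F$ be a Hecke eigensheaf with eigenvalue $\phi$, and put $H=H^*(W,\g_\phi)$. A class $c\in H^i$ gives a morphism $c_\F:\F\boxtimes k\to\F\boxtimes\g_\phi[i]\simeq\T_{\g}\F[i]$. We define $\kappa(c)=o(c_\F)$.

\begin{theorem}\label{thm:ext}
Suppose that $\F\ne0$.
\begin{enumerate}
\item Under $\T_V\F\simeq\F\boxtimes V_\phi$, we have $\T_V(\kappa(c))=\kappa(c)\boxtimes1+1\boxtimes c_V$.
\item Let $c_1,\dots,c_r$ be a homogeneous basis of $H$. The monomials $\kappa(c_1)^{n_1}\cdots\kappa(c_r)^{n_r}$, with $n_j\le1$ for odd $c_j$ and with all $n_j<\ell$ if $k=\Fl$, are linearly independent in $\Hom^*(\F,\F)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The compatibilities in the definition of an eigensheaf identify $\T_V(c_\F)$ with $c_\F\boxtimes1_{V_\phi}$. The two terms in Corollary \ref{cor:leibniz} are then $\kappa(c)\boxtimes1$ and $1\boxtimes c_V$. This is (1).

For (2), choose $V_0\in\Rep(\LG)$ such that $\g\to\End(V_0)$ has an equivariant retraction $r_0$. For example, take the sum of the representation $U$ of Proposition \ref{prop:eta} and of a finite $\Gamma$-stable generating set of characters of $\Gh$, and average over $\Gamma$. Put $V=V_0\oplus k$. Send an endomorphism of $V$ with diagonal blocks $(u,a)$ to $r_0(u-a)$. This is a retraction which kills the identity. So if $\mathbf D=H^*(W,\End V_\phi)$, we obtain a linear map $r:\mathbf D\to H$ with $r(1)=0$ and $r(c_V)=c$.

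Put $\mathbf E=\Hom^*(\F,\F)$. By the K\"unneth formula, $\T_V$ defines a homomorphism of graded algebras $\mathbf E\to\mathbf E\otimes\mathbf D$. Its $n$-th iterate $\mathbf E\to\mathbf E\otimes\mathbf D^{\otimes n}$ sends $\kappa(c)$ to the sum of $\kappa(c)$ and of one copy of $c_V$ in each factor $\mathbf D$. Let $\psi_n$ be the composite of this iterate with $1\otimes r^{\otimes n}$.

Since $r(1)=0$, the map $\psi_n$ kills every product of fewer than $n$ elements $\kappa(c)$. It sends $\kappa(a_1)\cdots\kappa(a_n)$ to
\[
\mathrm{id}_\F\otimes\sum_{\tau\in\mathfrak S_n}\pm\,a_{\tau(1)}\otimes\dots\otimes a_{\tau(n)},
\]
with the Koszul signs. For the allowed monomials of total degree $n$ these tensors are linearly independent. Given a linear relation, we apply $\psi_n$ with $n$ the largest total degree that occurs, and obtain a contradiction.
\end{proof}

For $c\in H^1$, part (1) says that the self-extension $\kappa(c)$ of $\F$ transforms under $\T_V$ according to the first order deformation $c$ of $\phi$. Part (2) has the following immediate consequence.

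\begin{corollary}
Let $\F$ be a non-zero eigensheaf with eigenvalue $\phi$, and let $k=\Ql$. If $\Hom(\F,\F)$ is finite dimensional, then $\phi$ has finite centralizer. If $\Hom(\F,\F[i])=0$ for all large $i$, then $H^2(W,\g_\phi)=0$, so $\phi$ is a smooth point of $\Par_G$.
\end{corollary}

\begin{example}
For $G=\mathbb G_m$ and the generator $c$ of $H^0$, the operator $\kappa(c)$ is, up to sign, multiplication by $d$ on the component of line bundles of degree $d$.
\end{example}

\section{Proof of the main theorem}\label{sec:main}

We keep the notation of section \ref{sec:par}.

\begin{theorem}\label{thm:main}
Assume (R). There is a sheaf $A$, which is up to shift the extension by zero of an irreducible representation on one stratum, such that $k_{\phi_N}\star A\neq0$ for all $N\in\V$.
\end{theorem}

\subsection{The choice of $A$}
Choose a parabolic subgroup $Q$ with Levi factor $M$ such that $\chi=-\epsilon h$ is $Q$-dominant. Let $A_M\in\D(\Bun_M)$ be the representation provided by (R), and let $\nu$ be the degree of its stratum. Translating by a bundle for the split centre of $M$ does not change the parameter. So we may assume that $\nu+\epsilon\mu$ is strictly $Q$-dominant for every weight $\mu$ of $Z$ in $(\g^*)^{\otimes j}$ with $0\le j\le\dim\g$. Put
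\[
A=\Eis(A_M).
\]
Up to shift this is an irreducible representation on one stratum. It is compact, and it is killed by $\m$ by \cite[Theorem IX.7.2]{FS}. Since $\phi_M$ is supercuspidal, the same theorem shows that all Hecke translates of $A_M$ are supported on semi-stable $M$-bundles.

For $\rho\in\Rep(S)$ we define the $K$-module
\[
B_\rho=(\rho\otimes K)\star A .
\]

\begin{lemma}\label{lem:weights}
Let $\rho$ and $\rho'$ have weights $n$ and $n'$. If $n'<n$, then $\Hom^*(B_\rho,B_{\rho'})=0$ in $\D(\Bun_G)$.
\end{lemma}
\begin{proof}
The terms of $K$ have weight $0$, and representations are dualizable. So it suffices to show that $\Hom^*(A,V_n\star A)=0$ for $V\in\Rep(\LG)$ and $n<0$.

By \eqref{eq:univ}, $V_n\star A$ is the summand of $\T_VA$ on which the generalized eigenvalues $a$ of $\mathrm{Fr}$ satisfy $v(a)=n$. On the graded piece $\Eis(\T_{V(\mu)}A_M)$ of Lemma \ref{lem:filt}, the generalized eigenvalues are eigenvalues of $\phi_M(\mathrm{Fr})$ on $V(\mu)$, so they satisfy $v(a)=\langle\mu,h\rangle$. Hence $V_n\star A$ is an iterated extension of the pieces with $\langle\mu,h\rangle=n$. For these, $\langle\nu+\epsilon\mu,\chi\rangle=\langle\nu,\chi\rangle-n$ is larger than $\langle\nu,\chi\rangle$, and Lemma \ref{lem:supp} applies.
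\end{proof}

\subsection{Step I: Non-vanishing}

\begin{proposition}\label{prop:nonzero}
We have $K\star A\ne0$.
\end{proposition}
\begin{proof}
Decompose $\s=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n$ according to $Q$, and let $\mu$ be the weight of $Z$ on $\det\mathfrak n^*$. This weight is extremal, so
\[
(\Lambda^\bullet\s^*)(\mu)=\det\mathfrak n^*\otimes\Lambda^\bullet\mathfrak t^*.
\]
Restrict $K\star A$ to the strata with slope vector $\nu+\epsilon\mu$, and regard the result $C$ as a sheaf on $\Bun_M$. By the choice of $\nu$, this restriction takes $\T_{(\g^*)^{\otimes j}}A$ to its graded piece of index $\mu$ in Lemma \ref{lem:filt}.

The projector of $\g^*$ onto $\s^*$ is a linear combination of the $\phi_0(w)$. Contraction with $X$ factors as
\[
\g^*\longrightarrow V\otimes V^*\xrightarrow{\ X\otimes1\ }V\otimes V^*\longrightarrow k
\]
for a faithful $V$, with equivariant outer maps. By Lemma \ref{lem:poly}, the terms and the differentials of $K\star A$ are therefore obtained from morphisms of representations and from elements of $k[W]$ acting on separate legs. The filtration of Lemma \ref{lem:filt} is compatible with all of these.

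It follows that $C$ has a finite filtration with graded pieces
\[
\Lambda^j\mathfrak t^*\otimes A'[j+\dim\mathfrak n],\qquad A'=\det\mathfrak n^*\star A_M,\quad0\le j\le\dim\mathfrak t,
\]
and that the maps between adjacent pieces are contraction with the element $X$ for the group $M$. The coordinates of this element are functions vanishing at $\phi_M$. They act by zero on $A_M$, so the maps between adjacent pieces vanish.

The functor $\det\mathfrak n^*\star(-)$ is an equivalence, so $A'$ is non-zero and has no self-extensions of negative degree. Consider the spectral sequence computing $\Hom^*(A',C)$, and the class of $\mathrm{id}_{A'}$ in the extreme column $j=\dim\mathfrak t$. No differential ends in this column. The first differential vanishes on our class, and the higher ones take values in self-extensions of negative degree. So the class survives, and $C\ne0$.
\end{proof}

\subsection{Step II: A connection}
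Let $B$ be a $K$-module in sheaves killed by a power of $\m$. The class \eqref{eq:c} and the module structure give a morphism
\[
\gamma_B:(\V\star B)\boxtimes k\longrightarrow(\g\otimes K)\star B[1]\longrightarrow\T_{\g}B[1].
\]
Thus $B\mapsto o(\gamma_B)$ is a natural transformation on $K$-modules. It defines a functorial triangle in $\D(\Bun_G)$
\[
B\longrightarrow J(B)\longrightarrow\V\star B\xrightarrow{\ o(\gamma_B)\ }B[1].
\]

If $\rho$ has a single weight, then $\Hom^*(\V\star B_\rho,B_\rho)=0$ by Lemma \ref{lem:weights}, so the triangle for $B_\rho$ has a unique splitting. For general $\rho$ we take the sum of the splittings for its weight spaces. For a $K$-linear morphism $g:B_\rho\to B_{\rho'}[i]$, let
\[
d(g):\V\star B_\rho\longrightarrow B_{\rho'}[i]
\]
be the off-diagonal entry of $J(g)$. Since $J$ is a functor,
\begin{equation}\label{eq:d}
d(g'\circ g)=d(g')\circ(\V\star g)+g'\circ d(g).
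\end{equation}
By Lemma \ref{lem:weights}, $d(g)=0$ if $g$ respects the decompositions by weight.

Let $\tau:B_\rho\to B_{\V\otimes\rho}$ be the morphism given by the tautological section $N$ of $\V\otimes\OO_Y$.

\begin{proposition}\label{prop:dtau}
After changing the sign of $\gamma$ if necessary, $d(\tau)$ is the identity of $\V\star B_\rho=B_{\V\otimes\rho}$ for every $\rho$.
\end{proposition}
\begin{proof}
Suppose first that $\rho$ has a single weight, and put $B=B_\rho$. Let $V\in\Rep(\LG)$. The group $W$ acts on $\T_VB=B_{V\otimes\rho}$ by the $K$-linear maps $\Phi(w)$. The spectral action is an action of a symmetric monoidal category, so $\T_V(\gamma_B)=\gamma_{\T_VB}$. As $o(\gamma_B)=0$, Corollary \ref{cor:leibniz} gives
\[
o(\gamma_{\T_VB})=-\act\circ\Delta^*\T_V(\gamma_B)
\]
as $W$-equivariant morphisms.

The left side is the class of the $W$-equivariant extension $J(\T_VB)$. Up to sign, the right side is the class of the extension obtained from that of \S\ref{ss:koszul} by tensoring with $B$ over $K$. Compare the off-diagonal entries of the action of $W$ on these two extensions. With a sign which depends only on conventions, and which we make positive, there is $m:\V\star\T_VB\to\T_VB$ such that
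\[
d(\Phi(w))=\partial\Phi(w)+\Phi(w)\,m-m\,\Phi(w)\qquad(w\in W).
\]

Take $w=\mathrm{Fr}$. Then $\Phi(w)$ respects weights and does not depend on $N$, so $d(\Phi(w))=\partial\Phi(w)=0$. Thus $m$ commutes with $\Phi(\mathrm{Fr})$. The generalized eigenvalues of $\Phi(\mathrm{Fr})$ on the summands $B_{V_n\otimes\rho}$ are disjoint, so $m$ maps $\V\star B_{V_n\otimes\rho}$ to $B_{V_n\otimes\rho}$. By Lemma \ref{lem:weights}, $m=0$.

Hence $d(\Phi(w))=\partial\Phi(w)$ for all $w$. The endomorphism $N_V$ of $B_{V\otimes\rho}$ given by $N$ is a polynomial in one $\Phi(w)$, and both $d$ and $\partial$ are derivations. So $d(N_V)$ is the action map $\V\otimes V\to V$. By additivity this holds for every $\rho$.

Finally take $V$ faithful, and choose an $S$-equivariant retraction $V\otimes V^*\to\V$. Then $\tau$ is the composite
\[
B_\rho\longrightarrow B_{V\otimes V^*\otimes\rho}\xrightarrow{\ N_V\ }B_{V\otimes V^*\otimes\rho}\longrightarrow B_{\V\otimes\rho}.
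\]
The outer maps respect weights, so the result follows from \eqref{eq:d}.
\end{proof}

\subsection{End of the proof}
Write $Y=[\mathrm{Spec}\,R/S]$ as in Proposition \ref{prop:local}. Since $A$ is compact, there is an $S$-equivariant complex of $R$-modules $\mathcal M$ such that
\[
R\Hom(A,\mathcal G\star A)=(\mathcal M\otimes_R^{\mathbb L}\mathcal G)^S
\]
for every quasi-coherent complex $\mathcal G$ on $Y$. Let $\mathbf H$ be the total cohomology of $\mathcal M\otimes_RK$. It is an $S$-equivariant $k[\V]$-module, and
\[
(\mathbf H\otimes\rho)^S=\Hom^*(A,B_\rho)=\Hom^*_K(B_1,B_\rho).
\]
Linear functions on $\V$ act by composition with $\tau$.

Grade $\mathbf H$ by the weight of $\rho$. Linear functions have degree $1$, and $\mathbf H$ lives in degrees $\ge0$ by the proof of Lemma \ref{lem:weights}. By Proposition \ref{prop:nonzero} the identity of $B_1$ is non-zero, so $\mathbf H\ne0$.

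For $g\in\Hom_K^*(B_1,B_\rho)$, restrict $d(g)$ along $\V\star A\to\V\star B_1$. By duality we get an element of $\Hom^*(A,B_{\V^*\otimes\rho})$. This is functorial in $\rho$, because $d$ kills morphisms of representations. So it defines a map $\nabla:\mathbf H\to\mathbf H\otimes\V^*$. By \eqref{eq:d} and Proposition \ref{prop:dtau},
\[
\nabla_u(fg)=f(u)\,g+f\,\nabla_u(g)\qquad(u\in\V,\ f\in\V^*,\ g\in\mathbf H).
\]

\begin{lemma}\label{lem:free}
The $k[\V]$-module $\mathbf H$ is free.
\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the ideal of the origin. Lift a homogeneous basis of $\mathbf H/\mathfrak a\mathbf H$. Since the grading is bounded below, we get a surjection $P\to\mathbf H$ from a free module, with kernel $P'\subset\mathfrak aP$. Lift $\nabla$ to a connection on $P$ by lifting its values on the basis. Then $P'$ is stable under $\nabla$.

On the $\mathfrak a$-adic graded module of $P$, the operator $\nabla_u$ is the partial derivative $\partial_u$. As $k$ has characteristic zero, an element of exact $\mathfrak a$-adic order $n\ge1$ is sent by some $\nabla_u$ to an element of exact order $n-1$. If $P'$ were non-zero, it would therefore contain an element of order $0$. This is impossible, so $P'=0$.
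\end{proof}

Now let $N\in\V$, with residue field $k(N)$. The complex $\mathcal M\otimes_RK$ has free non-zero cohomology over $k[\V]$, so
\[
\mathcal M\otimes^{\mathbb L}_R\big(K\otimes^{\mathbb L}_{k[\V]}k(N)\big)\neq0 .
\]
The complex in parentheses has finite dimensional cohomology supported at the point $(0,N)$ of $\mathrm{Spec}\,R$. It is thus a finite extension of shifts of the residue field of that point. Hence the derived fibre of $\mathcal M$ at $(0,N)$ is non-zero. This fibre is $R\Hom(A,k_{\phi_N}\star A)$, and Theorem \ref{thm:main} follows. \qed

\section{Applications}\label{sec:app}

\subsection{Proof of Corollary \ref{intro:cor}}
We check (R) with $b=1$. The Fargues--Scholze correspondence is compatible with products, with Weil restriction, and with homomorphisms inducing an isomorphism of adjoint groups \cite[\S IX.6]{FS}.

For $\GL_n$ it is the semi-simplification of the usual correspondence \cite[\S IX.7]{FS}, which gives (R) for all Levi subgroups of $\GL_n$. A supercuspidal parameter of a Levi subgroup of $\SL_n$ lifts to the corresponding Levi subgroup of $\GL_n$ \cite{Lab}, and we take a constituent of the restriction of the associated representation. This proves (1).

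In case (2), a Levi subgroup is a product of Weil restrictions of general linear groups and of a smaller odd unitary group. For the latter we use \cite{BHN}. In case (3), $M$ is a torus, and the correspondence is the one given by local class field theory \cite[\S IX.6]{FS}. \qed

\subsection{Scope of generalization}

\subsubsection{Other groups}
Condition (R) is expected to hold always. It follows from any comparison of the Fargues--Scholze correspondence with a classical correspondence which attains all supercuspidal parameters of Levi subgroups. See \cite{CF} for recent progress for tame groups.

\subsubsection{Torsion coefficients}
Proposition \ref{prop:eta} and Theorem \ref{thm:ext} hold modulo $\ell$. Lemma \ref{lem:free} does not, since $\Fl[N]/(N^\ell)$ carries a connection. Extending Theorem \ref{thm:main} to $\Fl$ by this method would need divided powers of $\nabla$, which we have not constructed.

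\subsubsection{Non-semi-simple Frobenius}
We used that $h$ is central in $S$. A parameter whose Frobenius has a non-trivial unipotent part is contracted to its semi-simplification only by non-central cocharacters. Lemma \ref{lem:weights} then does not apply, and we do not treat such parameters.

\end{document}
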